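\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\cE{\mathcal E}\def\cU{\mathcal U}\def\hh{\mathfrak h}

\begin{document}
\title[Benjamin-Ono Gibbs measures in Birkhoff coordinates]
{The Gibbs measures of the periodic Benjamin-Ono equation in Birkhoff coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the image under the Birkhoff map of the Gibbs measure of the Benjamin-Ono equation on the circle, and of its analogues for all higher conservation laws. The resulting formula proves a conjecture of Tzvetkov. We deduce an asymptotic equivalent for the partition function at large renormalized mass, and a necessary and sufficient condition on the mass cutoff for the Gibbs density to belong to $L^p$.
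\end{abstract}
\maketitle

\section{Introduction, notation and statement of the main results}

We work on $S^1=\R/2\pi\Z$, with the pairing $\langle u|v\rangle=\frac1{2\pi}\int_{S^1}u\bar v$ and the Sobolev norms
$$\|u\|_\sigma^2=\sum_{n\in\Z}\langle n\rangle^{2\sigma}|\hat u(n)|^2,\qquad \hat u(n)=\langle u|e^{inx}\rangle,\quad\langle n\rangle=\max(1,|n|).$$
The real valued elements of $H^\sigma(S^1)$ with zero mean form the space $H^\sigma_0$. We write $S_N$ for the projector on the frequencies $|n|\le N$, $E_N$ for its range in $H_0^\sigma$, and $\Pi$ for the projector on the frequencies $n\geq0$. Let $h^\sigma$ be the real Hilbert space of complex sequences $\zeta=(\zeta_n)_{n\ge1}$ with $\sum n^{2\sigma}|\zeta_n|^2<\infty$. Its coordinate vectors are denoted by $e_n$, and $\pi_N$ is the projector on the first $N$ coordinates. Gradients are taken with respect to $\langle\cdot|\cdot\rangle$ and have zero mean.

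\medskip

The Benjamin-Ono equation reads
\begin{equation}\label{BO}
\partial_tu=H\partial_x^2u-\partial_x(u^2),
\end{equation}
where $H$ is the Hilbert transform. G\'erard, Kappeler and Topalov \cite{GK,GKT1,GKT2} constructed a diffeomorphism
$$\Phi:H^\sigma_0\longrightarrow h^{\sigma+1/2},\qquad u\longmapsto(\zeta_n(u))_{n\ge1},\qquad\sigma>-1/2,$$
called the Birkhoff map, under which the flow of \eqref{BO} rotates each $\zeta_n$. It is built from the Lax operator $L_uf=-i\partial_xf-\Pi(uf)$, acting on the Hardy space $\Pi L^2$. The same operator gives the conservation laws
$$\cE_j(u)\equiv\langle L_u^j\Pi u|\Pi u\rangle,\qquad j\ge0.$$
For smooth $u$ and $\zeta=\Phi(u)$, we define $F_j$ and $V_j$ by
\begin{equation}\label{split}
\cE_j(u)=\sum_{n\ge1}n^j|\hat u(n)|^2-F_j(u)=\sum_{n\ge1}n^{j+1}|\zeta_n|^2-V_j(\zeta).
\end{equation}
Both are explicit polynomials (see Section~2). One has $F_0=V_0=0$, while $\cE_1$ is the Hamiltonian of \eqref{BO} and
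$$F_1(u)=\frac1{6\pi}\int_{S^1}u^3,\qquad V_1(\zeta)=\sum_{n\ge1}\Big(\sum_{j\ge n}|\zeta_j|^2\Big)^2 .$$

Our aim is to compute, in the variables $\zeta$, the Gibbs measure constructed by Tzvetkov in \cite{Tz}, and to use the answer to find the optimal form of that construction. The method applies to the whole hierarchy at once.

Fix a real polynomial $q(n)=\sum_{j=0}^kq_jn^j$ of degree $k\ge1$, positive at all integers $n\ge1$. Set $\cE_q=\sum q_j\cE_j$, $F_q=\sum q_jF_j$, $V_q=\sum q_jV_j$ and
$$s\equiv\frac{k-1}2-\frac1{12},\qquad\hh\equiv h^{s+1/2}.$$
Let $\theta_q$ and $\nu_q$ be the probability measures on $H^s_0$ and $\hh$ under which the $\hat u(n)$, respectively the $\zeta_n$, $n\ge1$, are independent rotation invariant complex Gaussians with
$$\int|\hat u(n)|^2d\theta_q=\frac1{q(n)},\qquad\int|\zeta_n|^2d\nu_q=\frac1{nq(n)}.$$
We shall see that $V_0,\dots,V_k$ extend continuously to $\hh$. The conservation law $\cE_{k-1}$ is almost surely infinite, and it can be renormalized in either system of coordinates. With $a_N=\sum_{n\le N}n^{k-1}/q(n)$, we put
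$$g_N(u)\equiv q_k\big(\cE_{k-1}(S_Nu)-a_N\big),\qquad\tilde g_N(\zeta)\equiv q_k\big(\cE_{k-1}(\Phi^{-1}\pi_N\zeta)-a_N\big).$$

\begin{theorem}\label{thm1}
The sequences $F_q(S_Nu)$ and $g_N(u)$ converge in $\theta_q$ measure, and $\tilde g_N(\zeta)$ converges in $\nu_q$ measure. Denote the limits by $F_q$, $g$ and $\tilde g$. Then
\begin{equation}\label{main}
\Phi_*\big(e^{F_q(u)}d\theta_q(u)\big)=e^{V_q(\zeta)}d\nu_q(\zeta),
\end{equation}
both sides being finite on bounded sets, and $g=\tilde g\circ\Phi$ holds $\theta_q$ almost surely. In particular $\Phi_*\theta_q$ is equivalent to the Gaussian measure $\nu_q$.
\end{theorem}

No normalizing constant appears in \eqref{main}. The Gibbs measure at inverse temperature $\beta>0$ corresponds to $q(n)=\beta n$. In that case we write $\theta_\beta$, $\nu_\beta$, and we have
$$g_N(u)=\sum_{n=1}^N\Big(\beta|\hat u(n)|^2-\frac1n\Big),\qquad\tilde g_N(\zeta)=\sum_{n=1}^N\Big(\beta n|\zeta_n|^2-\frac1n\Big).$$
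For a bounded Borel function $\chi:\R\to[0,\infty[$, consider the densities
\begin{align*}
G_N(u)&=\chi(g_N(u))e^{\beta F_1(S_Nu)},&G(u)&=\chi(g(u))e^{\beta F_1(u)},\\
\tilde G_N(\zeta)&=\chi(\tilde g_N(\zeta))e^{\beta V_1(\pi_N\zeta)},&\tilde G(\zeta)&=\chi(\tilde g(\zeta))e^{\beta V_1(\zeta)}.
\end{align*}
Theorem~\ref{thm1} says that $\Phi_*(G\,d\theta_\beta)=\tilde G\,d\nu_\beta$.

\begin{theorem}\label{thm2}
{\rm(i)} The image of $e^{\beta F_1}d\theta_\beta$ under $g$ has a density $Z_\beta$, integrable on every half-line $]-\infty,m]$. Let $\gamma_{\rm E}$ be Euler's constant and $\xi=m+\gamma_{\rm E}$. As $m\to+\infty$,
\begin{equation}\label{asym}
Z_\beta(m)\sim\sqrt{2\pi}\,\Big(\frac{2\xi}\beta\Big)^{3/2}\exp\Big(\frac1\beta\Big(\xi+\log\frac{2\xi}\beta\Big)^2-\Big(1+\frac2\beta\Big)\xi\Big).
\end{equation}
{\rm(ii)} Let $1\le p<\infty$. Then $G\in L^p(d\theta_\beta)$ if and only if
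\begin{equation}\label{crit}
\int^{+\infty}\chi(m)^p\,Z_{\beta/p^2}(m)\,dm<\infty .
\end{equation}
{\rm(iii)} Suppose that $\chi$ is almost everywhere continuous and nonincreasing near $+\infty$. If \eqref{crit} holds, then $G_N\to G$ in $L^p(d\theta_\beta)$. If it holds with $p=1$, then also $\tilde G_N\to\tilde G$ in $L^1(d\nu_\beta)$.
\end{theorem}

The measure of \cite{Tz} is $G\,d\theta_{4\pi}$ with $\chi$ continuous and compactly supported, after the change $u\mapsto-u$ due to a different sign convention. Oh, Seong and Tolomeo \cite{OST} showed that cubic interactions of log-correlated fields can also be tamed by $\chi(m)=e^{-Am^2}$, if $A$ is large enough. By Theorem~\ref{thm2}, this weight gives an $L^p$ density exactly when $A>p/\beta$. The critical $A$ for the two dimensional $\Phi^3$ model was found by Barashkov, Seong and Sosoe \cite{BSS}. Here \eqref{asym} determines the partition function up to a factor $1+o(1)$, and therefore decides the question for every bounded cutoff.

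The invariance of the Gibbs measure under \eqref{BO} is due to Deng \cite{D}. Measures attached to the higher conservation laws were constructed and shown to be invariant in \cite{TV1,TV2,TV3,DTV}. In \cite{Tz2}, Tzvetkov obtained further invariant measures by pulling back product measures by $\Phi$. He conjectured \cite[Conjecture~3.1]{Tz2} that the pull-back of a suitable Gaussian measure is absolutely continuous with respect to a Gaussian measure, that the image of the Gibbs measure is the limit of $\tilde G_N\,d\nu_\beta$ (his constants are those of $\beta=1$), and that the higher order measures have a similar description.

Theorems~\ref{thm1} and \ref{thm2} prove the statement on the Gibbs measure. For $k\ge2$, multiplying $e^{F_q}d\theta_q$ by cutoffs in $\cE_0,\dots,\cE_{k-2}$ and $g$ is the construction of \cite{TV1}, performed with the conservation laws $\cE_j$, and Theorem~\ref{thm1} gives the image of the resulting measure. We obtain the absolute continuity for all the measures $\nu_q$; covariances of non-integer order and white noise are not treated. The closest earlier results that we know concern the Schr\"odinger equation. McKean and Vaninsky \cite{MV} studied its canonical ensemble in action-angle variables, and Genovese, Luc\`a and Montalto \cite{GLM} proved a change of variables formula for an approximate Birkhoff map.

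\medskip

Formally, \eqref{main} is Liouville's theorem for the symplectic map $\Phi$. However $\Phi$ does not respect the truncations which define the two sides, and we make no attempt to define its Jacobian. We integrate by parts along the Hamiltonian vector field of one coordinate $\zeta_n$ at a time. The resulting identity is a case of the classical KMS condition, whose use to characterize Gibbs measures of PDEs is developed in \cite{AS,ARS}. As in \cite{TV2,TV3}, the truncation creates an error which is small on average. We control it by expressing $\nabla\zeta_n$ through the resolvent of $L_u$. This gives \eqref{main} up to a constant, which we find by replacing $q$ with $q+\kappa$ and letting $\kappa\to\infty$.

Section~2 contains the deterministic estimates and Section~3 the Gaussian ones. The two theorems are proved in Sections~4 and~5. Section~6 returns to the flow of \eqref{BO}.

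\section{Deterministic properties of the Birkhoff map}

We use the following known results. See \cite[Theorem~1, Proposition~3.1]{GK}, \cite[Theorems~1 and~6, Proposition~5]{GKT1} and \cite[Theorem~1.1 and Section~1]{GKT2}.

\begin{proposition}\label{known}
Let $\sigma>-1/2$.

{\rm(a)} The map $\Phi:H_0^\sigma\to h^{\sigma+1/2}$ is a real analytic diffeomorphism with $\Phi(0)=0$. Both $\Phi$ and $\Phi^{-1}$ are bounded on bounded sets.

{\rm(b)} On $H^0_0$ one has $\nabla\zeta_n\in H^1$, $\{\zeta_n,\bar\zeta_j\}=-i\delta_{nj}$ and $\{\zeta_n,\zeta_j\}=0$, where $\{A,B\}=dB[\partial_x\nabla A]$.

{\rm(c)} For $u\in H^\sigma_0$, the operator $L_u$ is self-adjoint with compact resolvent. Its eigenvalues $\lambda_0<\lambda_1<\cdots$ are simple and $\gamma_n\equiv\lambda_n-\lambda_{n-1}-1=|\zeta_n|^2$. It has orthonormal eigenfunctions $f_n$ with $\langle1|f_0\rangle>0$ and $\langle e^{ix}f_{n-1}|f_n\rangle>0$, and $\zeta_n$ is a positive multiple of $\langle1|f_n\rangle$. The maps $\lambda_n:H_0^\sigma\to\R$ and $f_n:H_0^\sigma\to L^2$ are continuous.

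{\rm(d)} For $u\in H^0_0$, with $r_n=\sum_{j\ge n}\gamma_j$, one has $\lambda_n=n-r_{n+1}$ and
$$\langle(L_u+\lambda)^{-1}1|1\rangle=\frac1{\lambda_0+\lambda}\prod_{n\ge1}\Big(1-\frac{\gamma_n}{\lambda_n+\lambda}\Big).$$

{\rm(e)} The flow of \eqref{BO} extends continuously to $H_0^\sigma$. It acts by $\zeta_n\mapsto e^{it\omega_n}\zeta_n$, where $\omega_n=n^2-2\sum_j\min(n,j)\gamma_j$.
\end{proposition}

\begin{lemma}\label{V}
For $0\le j\le k$, the function $V_j$ extends to a continuous polynomial on $\hh$ which vanishes at $0$ and depends only on the $|\zeta_n|$. The identity \eqref{split} holds on $H_0^{k+1}$.
\end{lemma}
\begin{proof}
Suppose first that $\zeta$ is finitely supported. Then $u$ is smooth and $1$ is a finite combination of the $f_n$. Since $L_u1=-\Pi u$, statement (d) with $\lambda=-1/y$ gives, for small $y$,
$$1+\sum_{j\ge0}\cE_jy^{j+2}=\frac1{1+yr_1}\prod_{n\ge1}\frac{1-y(n-r_n)}{1-y(n-r_{n+1})}=\exp\Big(\sum_{j\ge2}I_jy^j\Big),$$
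where
\begin{align*}
I_j&=\frac1j\sum_{n\ge1}\big((n-1-r_n)^j-(n-1)^j-(n-r_n)^j+n^j\big)\\
&=\frac1j\sum_{l=1}^{j-1}(-1)^{l+1}\binom jl\sum_{n_1,\dots,n_l\ge1}\min(n_1,\dots,n_l)^{j-l}\gamma_{n_1}\cdots\gamma_{n_l}.
\end{align*}
The term $l=1$ is $\sum n^{j-1}\gamma_n$. For $l\ge2$ and $j\le k+2$ we have $\min(n_1,\dots,n_l)^{j-l}\le(n_1n_2)^{k/2}$. Since $\|\zeta\|_\hh^2=\sum n^{k-1/6}\gamma_n$, these terms are continuous polynomials on $\hh$, and so are $I_2,\dots,I_k$. As $\cE_j-I_{j+2}$ is a polynomial in $I_2,\dots,I_j$, the first claim follows. The second follows by density and (a).
\end{proof}

\begin{lemma}\label{F}
One has $F_q=K+W$, where $W$ is a continuous polynomial on $H^s_0$ with $W(0)=0$, which is identically zero for $k=1$, and
$$K(u)={\rm Re}\sum_{j,l\ge1}c(j,l)\,\hat u(j)\hat u(l)\overline{\hat u(j+l)},\qquad|c(j,l)|\le C(j+l)^{k-1}.$$
If $v\in E_N$ and $\|v\|_s\le R$, then
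\begin{equation}\label{KW}
|K(v)|\le CR^3N^{3/4},\qquad\|\nabla W(v)\|_0\le C_RN^{(k-1)/2}.
\end{equation}
\end{lemma}
\begin{proof}
Expand the powers of $L_u$. The part of degree $d$ of $F_q$, $3\le d\le k+2$, is a sum of products $\hat u(n_1)\cdots\hat u(n_d)$ over $n_1+\dots+n_d=0$, with coefficients $O(\max|n_j|^{k+2-d})$. Let $K$ be the cubic part. For $v\in E_N$,
$$|K(v)|\le C\|v\|_{(k-1)/2}^2\sum|\hat v(n)|\le CN^{1/6}N^{7/12}\|v\|_s^3.$$
Let now $d\ge4$, so that $k\ge2$ and $s\ge5/12$. If $|n_1|\ge\dots\ge|n_d|$, then $|n_1|\le d|n_2|$. Since $k+2-d\le2s-(d-2)/4$, the coefficient is at most $C|n_1n_2|^s|n_3\cdots n_d|^{-1/4}$. The bound $\sum|n|^{-1/4}|\hat u(n)|\le C\|u\|_s$ and Young's inequality show that the corresponding multilinear form is bounded on $H^s_0$. Finally $\nabla W(v)\in E_{(k+1)N}$ and $\|\nabla W(v)\|_{-s}\le C_R$, which gives the second bound in \eqref{KW}.
\end{proof}

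The next lemma is the main deterministic estimate. It shows that for $v\in E_N$, the frequencies of $\partial_x\nabla\zeta_n(v)$ above $N$ come essentially from the modes of $v$ close to $N$. Set
$$\alpha\equiv\frac k2-\frac14,\qquad b_N(v)^2\equiv\sum_{0<|j|\le N}\frac{|\hat v(j)|^2}{(N+1-|j|)^{2\alpha}}.$$

\begin{lemma}\label{high}
Let $n\ge1$ and $u^0\in H_0^s$ be such that $\zeta_n(u^0)\ne0$. There are a neighborhood $\cU$ of $u^0$ in $H^s_0$ and a constant $C$ such that for all $N$ and all $v\in E_N\cap\cU$,
$$\|(1-S_N)\partial_x\nabla\zeta_n(v)\|_0\le C\big(b_N(v)+N^{-\alpha}\big).$$
\end{lemma}
\begin{proof}
Let $P_j$ be the orthogonal projector on $f_j$, and let $R_j=(L_v-\lambda_j)^{-1}(1-P_j)$. By (c), $R_j$ has norm at most $1$ on $\Pi L^2$. Let $U$ be the multiplication by $e^{ix}$ on $\Pi L^2$. The function $P_nUP_{n-1}\cdots UP_01$ is a positive multiple of $f_n$. Hence, where $\zeta_n\neq0$,
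\begin{equation}\label{zeta}
\zeta_n=\sqrt{\gamma_n}\,\frac\eta{|\eta|},\qquad\eta\equiv\langle1|P_nUP_{n-1}\cdots UP_01\rangle .
\end{equation}
We choose $\cU$ bounded and such that $\lambda_0,\dots,\lambda_n$, $\gamma_n^{-1}$ and $|\eta|^{-1}$ are bounded on $\cU$. All the bounds below are uniform in $N$, $v\in E_N\cap\cU$ and $0\le j\le n$.

By Peetre's inequality,
$$\|v\phi\|_s\le C\|v\|_s\sum_l\langle l\rangle^{|s|}|\hat\phi(l)|\le C\|\phi\|_{|s|+2/3}.$$
Since $|s|+2/3<s+1$, interpolation gives, for smooth $\phi=\Pi\phi$,
$$\|\phi\|_{s+1}\le C\big(\|\phi\|_0+\|(L_v-\lambda_j)\phi\|_s\big).$$
As $v$ is smooth, $f_j$ is smooth and $R_j$ preserves smoothness. Therefore $f_j$ is bounded in $H^{s+1}$, and $P_j$, $R_j$ are uniformly bounded on $\Pi H^{s+1}$. The same is true of $L_vP_j=\lambda_jP_j$ and $L_vR_j=\lambda_jR_j+1-P_j$.

For a smooth real direction $w$, with $T_w=\Pi(w\,\cdot)$, first order perturbation theory gives
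$$d\lambda_j[w]=-\langle wf_j|f_j\rangle,\qquad dP_j[w]=R_jT_wP_j+P_jT_wR_j .$$
Differentiating \eqref{zeta}, we find that $d\zeta_n(v)[w]$ is a linear combination, with bounded coefficients, of a fixed number of terms $\langle w\phi|\psi\rangle$. Each of $\phi$, $\psi$ has the form $P_jf$ or $R_jf$ with $f$ bounded in $\Pi H^{s+1}$. So $\phi$, $\psi$, $L_v\phi$, $L_v\psi$ are bounded in $H^{s+1}$, and $\partial_x\nabla\zeta_n(v)$ is the same combination of the functions
$$\partial_x(\phi\bar\psi)=i(L_v\phi)\bar\psi-i\phi\overline{L_v\psi}+i\Pi(v\phi)\bar\psi-i\phi\overline{\Pi(v\psi)}.$$
The first two terms are bounded in the algebra $H^{s+1}$, and contribute $O(N^{-s-1})=O(N^{-\alpha})$. For the third one we write
$$\Pi(v\phi)\bar\psi=\sum_{l,l'\ge0}\hat\phi(l)\overline{\hat\psi(l')}\,e^{-il'x}\Pi(e^{ilx}v).$$
Only the modes of $v$ of modulus larger than $N-|l-l'|$ survive the application of $1-S_N$, and their $\ell^2$ norm is at most $|l-l'|^\alpha b_N(v)$. Since $s+1>\alpha+1/2$,
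$$\|(1-S_N)(\Pi(v\phi)\bar\psi)\|_0\le b_N(v)\sum_{l,l'}|l-l'|^\alpha|\hat\phi(l)||\hat\psi(l')|\le Cb_N(v).$$
The fourth term is the conjugate of a term of the same kind.
\end{proof}

\section{Estimates with respect to the Gaussian measures}

We use the hypercontractivity bound $\|P\|_{L^r}\le(r-1)^{d/2}\|P\|_{L^2}$, $r\ge2$, for polynomials $P$ of degree at most $d$ in Gaussian variables \cite[Chapter~5]{J}. Notice that $F_{q+\kappa}=F_q$ and $V_{q+\kappa}=V_q$ for every constant $\kappa\ge0$. The frequency splitting in the next proof is the one used in \cite{B,Tz}.

\begin{lemma}\label{exp}
For $\kappa\ge0$, the sequence $K(S_Nu)$ converges in $L^2(d\theta_{q+\kappa})$, and the norm of its limit $K$ tends to $0$ as $\kappa\to\infty$. Thus $F_q(S_Nu)$ converges in measure to $F_q\equiv K+W$. For all $p,R<\infty$,
\begin{equation}\label{loc}
\sup_{\kappa\ge0}\ \sup_N\int_{\|S_Nu\|_s\le R}e^{p|F_q(S_Nu)|}d\theta_{q+\kappa}<\infty,\qquad\sup_{\kappa\ge0}\int_{\|u\|_s\le R}e^{p|F_q(u)|}d\theta_{q+\kappa}<\infty .
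\end{equation}
\end{lemma}
\begin{proof}
The monomials $\hat u(j)\hat u(l)\overline{\hat u(j+l)}$, $j\le l$, are pairwise orthogonal, because the phases of the $\hat u(n)$ are independent and uniform. We have $q(n)\ge cn^k$ and $\sum_{j+l=n}(jl)^{-k}\le Cn^{-k}\log n$. Hence, for $M>N\ge0$,
$$\|K(S_Mu)-K(S_Nu)\|^2_{L^2(d\theta_{q+\kappa})}\le C\sum_{n>N}\frac{n^{k-2}\log n}{n^k+\kappa}\le C\langle N\rangle^{-9/10}.$$
This proves the first assertions. Hypercontractivity and Markov's inequality then give
$$\theta_{q+\kappa}\big(|K(S_Mu)-K(S_Nu)|>\lambda\big)\le C\exp\big(-c(N^{9/20}\lambda)^{2/3}\big).$$
Let $\lambda$ be large and $N_0=\lfloor c_R\lambda^{4/3}\rfloor$, with $c_R$ so small that $CR^3N_0^{3/4}\le\lambda/2$ in \eqref{KW}. The set $\{\|S_Nu\|_s\le R,\ |K(S_Nu)|>\lambda\}$ is empty if $N\le N_0$. If $N>N_0$, then $|K(S_Nu)-K(S_{N_0}u)|>\lambda/2$ on this set, so its measure is at most $C\exp(-c\lambda^{16/15})$. Since $W$ is bounded on bounded sets, the first bound in \eqref{loc} follows. Fatou's lemma gives the second.
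\end{proof}

\begin{lemma}\label{err}
For every $R>0$, with $u_N=S_Nu$,
$$\lim_{N\to\infty}\int_{\|u_N\|_s\le R}\big(b_N(u_N)+N^{-\alpha}\big)\|\nabla F_q(u_N)\|_0\,e^{F_q(u_N)}d\theta_q(u)=0.$$
\end{lemma}
\begin{proof}
Let $N\ge2$. Using Minkowski's inequality and separating $j\le N/2$ from $j>N/2$, we get
$$\|b_N(u_N)\|^2_{L^4(d\theta_q)}\le C\sum_{j=1}^Nj^{-k}(N+1-j)^{-k+1/2}\le CN^{-2\alpha}\log N.$$
The Fourier coefficient of $\nabla K(u_N)$ of index $n\ne0$ is a sum of products $\hat u(n_1)\hat u(n_2)$, $n_1+n_2=n$, with coefficients $O(\max(|n_1|,|n_2|)^{k-1})$. Different pairs $\{n_1,n_2\}$ give orthogonal terms. Therefore
$$\int\|\nabla K(u_N)\|_0^2\,d\theta_q\le C\sum_{1\le l\le j\le N}j^{k-2}l^{-k}\le CN^{k-1}(\log N)^2.$$
By \eqref{KW}, \eqref{loc} and H\"older's inequality with exponents $(4,2,4)$, the integral in the statement is at most $CN^{-\alpha+(k-1)/2}(\log N)^{3/2}=CN^{-1/4}(\log N)^{3/2}$.
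\end{proof}

\begin{lemma}\label{null}
For every $n\ge1$, $\theta_q(u:\zeta_n(u)=0)=0$.
\end{lemma}
\begin{proof}
Choose $M$ and $v\in E_M$ with $\zeta_n(v)\ne0$. For every $u$, one has $\zeta_n(v+u-S_Nu)\ne0$ for large $N$. It is thus enough to show that for $N\ge M$ the set
$$\{u:\zeta_n(u)=0,\ \zeta_n(v+u-S_Nu)\ne0\}$$
is negligible. When $u-S_Nu$ is fixed, its section is either empty or the zero set of a nontrivial real analytic function on $E_N$. Fubini's theorem concludes the proof.
\end{proof}

\begin{lemma}\label{tilt}
Let $0\le j\le k-1$, $\kappa>0$ and $q'(n)=q(n)+\kappa n^j$. The series
$$A_j(u)=\sum_{n\ge1}n^j\Big(|\hat u(n)|^2-\frac1{q(n)}\Big),\qquad\tilde A_j(\zeta)=\sum_{n\ge1}n^j\Big(n|\zeta_n|^2-\frac1{q(n)}\Big)$$
converge almost surely, and with the same constant $c>0$,
$$d\theta_{q'}=c\,e^{-\kappa A_j}d\theta_q,\qquad d\nu_{q'}=c\,e^{-\kappa\tilde A_j}d\nu_q .$$
\end{lemma}
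\begin{proof}
Both series have the form $\sum\varepsilon_n(y_n-1)$, where the $y_n$ are independent standard exponential variables and $\varepsilon_n=n^j/q(n)$ is square summable. In both cases the relative density of the first $N$ coordinates is $\prod_{n\le N}(1+\kappa\varepsilon_n)e^{-\kappa\varepsilon_ny_n}$. This martingale is bounded in $L^2$, and the claim follows with $c=\prod_n(1+\kappa\varepsilon_n)e^{-\kappa\varepsilon_n}$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Define a Borel measure on $\hh$ by
$$d\mu\equiv e^{-V_q}\,\Phi_*(e^{F_q}d\theta_q).$$
It is nonzero, and it is finite on bounded sets by (a), Lemma~\ref{V} and \eqref{loc}. We have to show that $\mu=\nu_q$. For fixed $n$ and $a\in\C$, let $\partial_a$ be the derivative in the direction $ae_n$. By a test function we mean a bounded $C^1$ function on $\hh$ with bounded differential.

\begin{proposition}\label{ibp}
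Let $n\ge1$. Every $\zeta^0\in\hh$ with $\zeta^0_n\ne0$ has a bounded open neighborhood such that for all test functions $\varphi$ supported in it and all $a\in\C$,
\begin{equation}\label{kms}
\int\big(\partial_a\varphi-2nq(n)\,{\rm Re}(\bar a\zeta_n)\,\varphi\big)\,d\mu=0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\cU$ be a bounded open neighborhood of $\Phi^{-1}(\zeta^0)$ as in Lemma~\ref{high}, so small that $d\Phi$ and $(d\Phi)^{-1}$ are bounded on it. Let $\varphi$ be supported in $\Phi(\cU)$. The vector field
$$X(u)\equiv(d\Phi(u))^{-1}(ae_n)$$
is continuous on $H^s_0$ and bounded on $\cU$. If $v$ is smooth, so is $X(v)$, by (a). Set $J=2\,{\rm Im}(a\bar\zeta_n)$. By (b), $\{J,\zeta_j\}=a\delta_{nj}$. Since $d\Phi(v)$ is injective on $H^0_0$, this means that $X(v)=\partial_x\nabla J(v)$ for smooth $v$.

On $E_N$, the field $S_NX$ is therefore the image of a gradient by the skew-symmetric operator $\partial_x$, and so it is divergence free. The restriction of $\varphi\circ\Phi$ to $E_N$ is $C^1$ with compact support. Hence
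\begin{equation}\label{finite}
\int_{E_N}\Big(d(\varphi\circ\Phi)[S_NX]-(\varphi\circ\Phi)\,d\cE_q[S_NX]\Big)e^{-\cE_q(v)}dv=0 .
\end{equation}
We compute $d\cE_q[X]$ by the chain rule in $H^{k+1}_0$, from the second expression in \eqref{split}. We compute $d\cE_q[(1-S_N)X]$ from the first expression, whose quadratic part does not contribute when $v\in E_N$. This gives
$$d\cE_q(v)[S_NX(v)]=\Theta(\Phi(v))+\langle\nabla F_q(v)|(1-S_N)X(v)\rangle,$$
where $\Theta\equiv2nq(n){\rm Re}(\bar a\zeta_n)-\partial_aV_q$ is a continuous polynomial on $\hh$. The measure $e^{-\cE_q(v)}dv$ is proportional to $e^{F_q(v)}$ times the law of $u_N=S_Nu$ under $\theta_q$. Thus \eqref{finite} becomes
\begin{multline*}
\int\Big(d(\varphi\circ\Phi)(u_N)[S_NX(u_N)]-(\varphi\Theta)(\Phi(u_N))\Big)e^{F_q(u_N)}d\theta_q\\
=\int\varphi(\Phi(u_N))\,\langle\nabla F_q(u_N)|(1-S_N)X(u_N)\rangle\,e^{F_q(u_N)}d\theta_q .
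\end{multline*}
The right hand side tends to zero by Lemmas~\ref{high} and \ref{err}. On the left, the expression in parentheses is uniformly bounded and vanishes unless $u_N\in\cU$. For every $u$ it converges to $(\partial_a\varphi-\varphi\Theta)(\Phi(u))$, because $u_N\to u$ and $S_NX(u_N)\to X(u)$ in $H^s_0$. By Lemma~\ref{exp} the integrand converges in measure and is bounded in $L^2(d\theta_q)$. Consequently
$$\int(\partial_a\varphi-\varphi\Theta)e^{V_q}d\mu=0 .$$
Replacing $\varphi$ by $\varphi e^{-V_q}$, we obtain \eqref{kms}.
\end{proof}

\begin{lemma}\label{unique}
There is a constant $C(q)\in\,]0,\infty[$ such that $\mu=C(q)\nu_q$.
\end{lemma}
\begin{proof}
Fix $n$ and set $d\mu'=e^{nq(n)|\zeta_n|^2}d\mu$. Then \eqref{kms} says that $\int\partial_a\varphi\,d\mu'=0$ for the same test functions. Let $|\zeta_n^0|>|a|$. By compactness, there is $\delta>0$ such that each ball $B(\zeta^0+tae_n,\delta)$, $0\le t\le1$, lies in one of the neighborhoods given by Proposition~\ref{ibp}. If $\varphi$ is supported in $B(\zeta^0,\delta)$, it follows that $\int\varphi(\zeta-tae_n)d\mu'$ does not depend on $t\in[0,1]$. In a separable Hilbert space such test functions determine finite measures on the ball. Using a countable covering, we infer that
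$$\mu'(A+ae_n)=\mu'(A)\quad\text{for every Borel set }A\subset\{|\zeta_n|>|a|\}.$$

Write $\hh=\C e_n\oplus\hh'$ and let $A'\subset\hh'$ be a bounded Borel set. The Radon measure $\mu'(\cdot\times A')$ on $\C$ has zero distributional gradient on $\C\setminus\{0\}$, and it has no atom at $0$ by Lemma~\ref{null}. It is therefore a multiple of the Lebesgue measure. Thus $\mu$ is the product of the law of $\zeta_n$ under $\nu_q$ with a $\sigma$-finite measure on $\hh'$.

Applying this successively to $n=1,\dots,N$, we get for every bounded continuous $\varphi\ge0$,
$$\int\varphi\,d\mu=\int\Big(\int\varphi(\pi_N\zeta'+\zeta-\pi_N\zeta)\,d\nu_q(\zeta')\Big)d\mu(\zeta).$$
For every $\zeta$ the inner integral tends to $\int\varphi\,d\nu_q$. Choose first $\varphi$ with bounded support and $\int\varphi\,d\nu_q>0$. Fatou's lemma shows that $\mu(\hh)<\infty$. Dominated convergence now gives $\mu=\mu(\hh)\nu_q$.
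\end{proof}

It remains to compute the constant. Lemma~\ref{unique} applies to $q+\kappa$ for every $\kappa\ge0$, and reads
\begin{equation}\label{kappa}
\Phi_*(e^{F_q}d\theta_{q+\kappa})=C(q+\kappa)\,e^{V_q}d\nu_{q+\kappa}.
\end{equation}
Here the limit $F_q$ does not depend on $\kappa$, since the measures $\theta_{q+\kappa}$ are equivalent. Comparing with $\kappa=0$ by means of Lemma~\ref{tilt}, we find
$$C(q+\kappa)=C(q)\exp\big(-\kappa(A_0-\tilde A_0\circ\Phi)\big)\quad\text{almost surely}.$$
Hence $A_0-\tilde A_0\circ\Phi$ is almost surely equal to a constant $c_0$, and $C(q+\kappa)=C(q)e^{-\kappa c_0}$.

Let $B$ be the unit ball of $H_0^s$. We evaluate \eqref{kappa} on $\Phi(B)$, which is a bounded neighborhood of $0$ in $\hh$. As $\kappa\to\infty$, both $\int\|u\|_s^2d\theta_{q+\kappa}$ and $\int\|\zeta\|_\hh^2d\nu_{q+\kappa}$ tend to zero. By Lemma~\ref{exp}, the law of $F_q$ under $\theta_{q+\kappa}$ concentrates at $0$, and $\mathbf 1_Be^{F_q}$ stays bounded in $L^2(d\theta_{q+\kappa})$. Together with Lemma~\ref{V}, this gives
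$$\int_Be^{F_q}d\theta_{q+\kappa}\to1,\qquad\int_{\Phi(B)}e^{V_q}d\nu_{q+\kappa}\to1 .$$
Thus $C(q)e^{-\kappa c_0}\to1$, which forces $c_0=0$ and $C(q)=1$. This proves \eqref{main}.

Finally let $q'(n)=q(n)+n^{k-1}$. Since $\theta_{q'}$ is equivalent to $\theta_q$, the difference $F_{k-1}(S_Nu)=F_{q'}(S_Nu)-F_q(S_Nu)$ has a limit $F_{k-1}$ in measure. So $g_N$ and $\tilde g_N$ converge in measure to
$$g=q_k(A_{k-1}-F_{k-1}),\qquad\tilde g=q_k(\tilde A_{k-1}-V_{k-1}).$$
By Lemma~\ref{tilt},
$$e^{F_{q'}}d\theta_{q'}=c\,e^{-g/q_k}e^{F_q}d\theta_q,\qquad e^{V_{q'}}d\nu_{q'}=c\,e^{-\tilde g/q_k}e^{V_q}d\nu_q .$$
The identity \eqref{main} for $q$ and for $q'$ yields $g=\tilde g\circ\Phi$ almost surely. Theorem~\ref{thm1} is proved.\qed

\section{Proof of Theorem~\ref{thm2}}

Set $\tau=1/\beta$, $x_j=\beta|\zeta_j|^2$ and $t_n=\sum_{j\ge n}x_j$. Under $\nu_\beta$ the $x_j$ are independent exponential variables with rates $j^2$, and
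$$\beta V_1=\tau\sum_{n\ge1}t_n^2,\qquad\tilde g+\gamma_{\rm E}=t_1+Y,\qquad Y\equiv\gamma_{\rm E}-1+\sum_{j\ge2}\Big((j-1)x_j-\frac1j\Big).$$
By Theorem~\ref{thm1}, part (i) is a statement about these variables.

For $z\ge0$, let $\PP_z$ be the probability under which the $x_j$ are independent exponentials with rates $j^2+z(j-1)$, and let $\E_z$ be the expectation. As in Lemma~\ref{tilt}, $d\PP_z=\Lambda(z)^{-1}e^{-zY}d\PP_0$ with $\Lambda(z)=\E_0e^{-zY}$. Define $y\ge1$ by $y+y^{-1}=z+2$. Then $j^2+z(j-1)=(j-1+y)(j-1+y^{-1})$, and the Weierstrass product for the Gamma function gives
$$\Lambda(z)=e^{-\gamma_{\rm E}z}\prod_{j\ge1}\frac{j^2e^{z/j}}{j^2+z(j-1)}=\Gamma(1+y)\Gamma(1+y^{-1}).$$
Since $1+y=z+3-y^{-1}$, Stirling's formula for $\Gamma$ and $\Gamma'/\Gamma$ shows that, as $z\to\infty$,
\begin{equation}\label{Lambda}
\Lambda(z)\sim\sqrt{2\pi}\,z^{z+5/2}e^{-z},\qquad\E_zY=-\frac{\Lambda'(z)}{\Lambda(z)}=-\log z+o(1).
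\end{equation}
Let $d_n=t_n-\E_zt_n$ and $D_\pm=\sum_{n\ge2}d_n^\pm$, where $d^\pm=\max(\pm d,0)$.

\begin{lemma}\label{dev}
One has $\E_z(D_++D_-)\le C(1+z)^{-1/2}$ and $D_+-D_-=Y-\E_zY$. For every $A>0$, $\E_0e^{AD_-^2}<\infty$. There are $c,C_0>0$ such that for $z\ge1$,
\begin{equation}\label{devb}
\E_ze^{czD_-^2}\le2,\qquad\E_ze^{0.8\,zD_+}\le e^{C_0z}.
\end{equation}
\end{lemma}
\begin{proof}
For $j\ge2$ the rate of $x_j$ is at least $j(j+z)/2$. Hence for $n\geq2$ the standard deviation $v_n$ of $t_n$ is at most $Cn^{-1/2}(n+z)^{-1}$, and $\sum_{n\geq2} v_n\le C(1+z)^{-1/2}$. This gives the first bound. The identity follows by summation by parts, since $Nd_{N+1}\to0$ in $L^2$.

From $e^a/(1+a)\le e^{a^2/2}$, $a\ge0$, we get $\E_ze^{-\lambda d_n}\le e^{\lambda^2v_n^2/2}$ for $\lambda\ge0$. So $\|d_n^-\|_{L^r}\le C\sqrt r\,v_n$ for $r\ge1$, and
$$\Big\|\sum_{n>M}d_n^-\Big\|_{L^r}\le C\sqrt r\sum_{n>M}v_n .$$
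With $M=1$, expanding the exponential gives the first bound in \eqref{devb}. With $z=0$ and $M$ large, it gives $\E_0e^{AD_-^2}<\infty$, because each of the remaining terms satisfies $d_n^-\le\E_0t_n$.

Finally, let $\varepsilon_j=0.9\,z(j-1)/(j^2+z(j-1))$, so that $\varepsilon_j\le0.9\min(1,z/j)$. Then
$$\E_ze^{0.9\,z(Y-\E_zY)}=\prod_{j\ge2}\frac{e^{-\varepsilon_j}}{1-\varepsilon_j}\le e^{C\sum\varepsilon_j^2}\le e^{Cz}.$$
The first bound in \eqref{devb} implies $\E_ze^{7.2\,zD_-}\le e^{Cz}$. H\"older's inequality with exponents $9/8$ and $9$ gives the second one.
\end{proof}

\subsection{The partition function}
Under $\PP_0$ we have $\tilde g=\sum_{n\ge1}d_n$ and $\E_0t_n\le2/n$. On the set $\{\tilde g\le m\}$, therefore,
$$\sum_{n\ge1}|d_n|=\tilde g+2d_1^-+2D_-\le m+4+2D_-,$$
and $\sum t_n^2\le C_m+CD_-^2$. By Lemma~\ref{dev}, $e^{\beta V_1}$ is integrable on this set.

The variable $x_1=t_1-t_2$ is independent of $Y$ and of $t_2,t_3,\dots$, and has density $e^{-x_1}$. Changing variables from $x_1$ to $\tilde g$, we see that the image measure has the density
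$$Z_\beta(m)=\E_0\Big[\mathbf 1_{\{\xi-Y>t_2\}}\exp\Big(\Psi(\xi-Y)+t_2+\tau\sum_{n\ge2}t_n^2\Big)\Big],\qquad\Psi(t)\equiv\tau t^2-t .$$
For large $m$, we set
$$\ell=\log(2\tau\xi),\qquad t_*=\xi+\ell,\qquad z=\Psi'(t_*)=2\tau t_*-1,\qquad\Delta=Y+\ell .$$
Then $\Psi(\xi-Y)=\Psi(t_*)-z\Delta+\tau\Delta^2$, so that
\begin{equation}\label{Z}
Z_\beta(m)=e^{\Psi(t_*)-z\ell}\Lambda(z)\ \E_z\big[\mathbf 1_\Omega e^{\Xi}\big],
\end{equation}
where
$$\Omega=\{\Delta+t_2<t_*\},\qquad\Xi=t_2+\tau\Delta^2+\tau\sum_{n\ge2}t_n^2 .$$
Since $z=e^\ell+O(\ell)$, we have $z(\log z-\ell)-z=-e^\ell+o(1)$. By \eqref{Lambda}, the factor in front of the expectation in \eqref{Z} is equivalent to
$$\sqrt{2\pi}\,(2\tau\xi)^{5/2}\exp\big(\tau(\xi+\ell)^2-\xi-\ell-2\tau\xi\big),$$
which is the right hand side of \eqref{asym}. We must show that the expectation tends to $1$.

By \eqref{Lambda}, $\Delta=D_+-D_-+\epsilon$ with a deterministic $\epsilon\to0$. By dominated convergence, $\sum_{n\ge2}(\E_zt_n)^2\to0$. Lemma~\ref{dev} now shows that $\mathbf 1_\Omega e^\Xi\to1$ in probability.

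To pass to expectations, put $Q=D_+^2+\sum_{n\ge2}(d_n^+)^2$, so that $D_+^2\le Q\le2D_+^2$. For large $m$, the triangle inequality in $\ell^2$ gives
$$\Big(\Delta^2+\sum_{n\ge2}t_n^2\Big)^{1/2}\le Q^{1/2}+D_-+1,\qquad t_2\le Q^{1/2}+1 .$$
Hence, with $C$ depending only on $\tau$,
\begin{equation}\label{Xi}
\Xi\le1.05\,\tau Q+C(1+D_-^2).
\end{equation}
We have $d_n^+\le t_2$ for $n\ge2$. On $\Omega$ this implies
$$Q\le D_+(D_++t_2)\le t_*D_++Q^{1/2}(D_-+1),$$
and so $Q\le1.05\,t_*D_++C(1+D_-^2)$. As $\tau t_*=(z+1)/2$, we obtain for large $m$
$$\Xi\le0.6\,zD_++C(1+D_-^2)\quad\text{on }\Omega .$$
By \eqref{devb} and H\"older's inequality with exponents $8/7$ and $8$,
$$\E_z\big[\mathbf 1_{\Omega\cap\{D_+>20C_0\}}e^\Xi\big]\le e^{-2C_0z}\,\E_ze^{0.7\,zD_++C(1+D_-^2)}\le Ce^{-C_0z}.$$
On $\{D_+\le20C_0\}$, the bounds \eqref{Xi} and \eqref{devb} show that $e^\Xi$ is bounded in $L^2(d\PP_z)$ for large $z$. Thus $\E_z[\mathbf 1_\Omega e^\Xi]\to1$, and (i) is proved.

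\subsection{Integrability and convergence of the densities}
The dilation $u\mapsto pu$ sends $\theta_\beta$ to $\theta_{\beta/p^2}$. It transforms $G^p$ and $G_N^p$ into the densities $G$ and $G_N$ associated with $\chi^p$ and $\beta/p^2$. Hence
$$\int G^pd\theta_\beta=\int_\R\chi(m)^pZ_{\beta/p^2}(m)\,dm,$$
which gives (ii). Since $|a-b|^p\le|a^p-b^p|$ for $a,b\ge0$, it also reduces (iii) to $p=1$. That case rests on the following comparison.

\begin{lemma}\label{comp}
Let $\eta\ge0$ be bounded and nonincreasing on $\R$. For every $N$, both
$$\int\eta(g_N)e^{\beta F_1(S_Nu)}d\theta_\beta\quad\text{and}\quad\int\eta(\tilde g_N)e^{\beta V_1(\pi_N\zeta)}d\nu_\beta$$
are at most $36\int_\R\eta Z_\beta$.
\end{lemma}
\begin{proof}
The variable $T=g-g_N$ is independent of $S_Nu$. It is a linear combination of independent centered exponentials, so $\E T^4\le9(\E T^2)^2$. H\"older's inequality gives $\E T^-=\frac12\E|T|\ge\frac16\|T\|_{L^2}$, and therefore $\theta_\beta(T\le0)\ge1/36$.

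Condition on $S_Nu$ and on all the moduli $|\hat u(n)|$, which determine $g$. Averaging over the remaining phases, we see that the conditional expectation of $F_1(u)$ is $F_1(S_Nu)$. By Jensen's inequality,
\begin{align*}
\int\eta(g)e^{\beta F_1(u)}d\theta_\beta&\ge\int\eta(g)e^{\beta F_1(S_Nu)}d\theta_\beta\\
&\ge\theta_\beta(T\le0)\int\eta(g_N)e^{\beta F_1(S_Nu)}d\theta_\beta .
\end{align*}
The second integral is treated in the same way, with the inequality $V_1(\zeta)\ge V_1(\pi_N\zeta)$ in place of Jensen's.
\end{proof}

Let $\chi$ be as in (iii), with $\int\chi Z_\beta<\infty$. The law of $g$ is absolutely continuous, so $G_N\to G$ in measure. For a fixed $M$, the sequence $G_N\mathbf 1_{\{g_N\le M\}}$ is bounded in $L^2(d\theta_\beta)$, by dilation and Lemma~\ref{comp} with $\beta/4$ in place of $\beta$. For large $M$, the same lemma gives
$$\sup_N\int_{g_N>M}G_N\,d\theta_\beta\le36\int_\R\chi(\max(m,M))\,Z_\beta(m)\,dm .$$
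By \eqref{asym}, $\chi$ must tend to $0$ at $+\infty$. The right hand side therefore tends to $0$ as $M\to\infty$, by dominated convergence. So $(G_N)$ is uniformly integrable and converges in $L^1(d\theta_\beta)$. The argument for $\tilde G_N$ is identical, with the dilation $\zeta\mapsto\sqrt2\zeta$ and $\beta/2$ in place of $\beta/4$. Theorem~\ref{thm2} is proved.\qed

\section{The Gibbs measures and the Benjamin-Ono flow}

Let $\rho$ be a probability measure obtained by multiplying $e^{F_q}d\theta_q$ by a Borel function of the gaps $(\gamma_n)_{n\ge1}$. By Theorem~\ref{thm1} and Lemma~\ref{V}, any function of $\cE_0,\dots,\cE_{k-2}$ and $g$ is almost surely of this kind.

\begin{corollary}
Under $\rho$, all the gaps are almost surely positive. The angles $\arg\zeta_n$, $n\ge1$, are independent, uniformly distributed, and independent of the spectrum of $L_u$. Consequently $\rho$ is invariant under every map of the form $\zeta_n\mapsto e^{i\vartheta_n}\zeta_n$, where the $\vartheta_n$ are real Borel functions of the gaps.
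\end{corollary}
\begin{proof}
The first two assertions hold for $\nu_q$. By \eqref{main}, the density of $\Phi_*\rho$ with respect to $\nu_q$ depends only on the gaps, so they hold for $\rho$. The last one follows by conditioning on the gaps.
\end{proof}

By Proposition~\ref{known}(e), the flow of \eqref{BO} is such a map. In particular we recover the invariance of the Gibbs measure first proved in \cite{D}, with no comparison between \eqref{BO} and its truncated flows.

\end{document}
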